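\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\F}{\mathbb F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Gb}{\boldsymbol G}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{extract}{Theorem 1.1'}

\title[Graph-twisted classes of type D]{The classification of graph-twisted classes of type D in $\PSL_n(q)$}
\author{Claude}
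\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq3$, let $q$ be any prime power, and let $\psi$ be the composition of a diagonal automorphism of $\PSL_n(q)$ with the graph automorphism $\theta$. We determine exactly which $\psi$-twisted conjugacy classes are of type D. For $q$ odd all of them are, except for the classes of symplectic polarities when $n=4$ and $q\leq 9$. For $q$ even there is a short list of exceptions, with $n=3,4,6$. This decides all the cases left open by Carnovale and Garc\'ia Iglesias, and removes their hypotheses that $q$ be odd and that the class be $\theta$-semisimple.
\end{abstract}

\maketitle

\section{Introduction}

The problem of finding all simple racks of type D was raised in \cite{AFGV}. In this article we solve it for the twisted conjugacy classes of $\Gb=\PSL_n(q)$, $n\geq 3$, attached to the automorphisms $\psi=d\circ\theta$, where $d$ is diagonal and $\theta$ is the standard graph automorphism.

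The $\psi$-twisted class of $y\in\Gb$ is the set $\Oc_y^\psi=\{gy\psi(g)^{-1}:g\in\Gb\}$, with the rack operation $u\rhd v=u\psi(vu^{-1})$. A finite rack is \emph{of type D} if it has a decomposable subrack $R\sqcup S$ with $r\rhd(s\rhd(r\rhd s))\neq s$ for some $r\in R$, $s\in S$. The notion comes from the classification of finite-dimensional pointed Hopf algebras. A rack of type D \emph{collapses}, that is, its complex Nichols algebras are infinite-dimensional for all finite faithful cocycles \cite[Theorem 3.6]{AFGV}. Moreover, being of type D passes to every rack that contains or projects onto the given one. This puts the focus on simple racks, among which are the twisted classes of finite simple groups \cite{AG}.

The closest earlier work is that of Carnovale and Garc\'ia Iglesias. They prove in \cite[Theorem 1.1]{CGI} that, for $q$ odd, the $\theta$-semisimple classes are of type D outside a table of possible exceptions. That table contains classes in every rank for $q=3,5$, several families for $n=3,4$, and one class for each odd $q$ and each $n\equiv2\pmod 4$. The last class is the subject of \cite[Question 1]{CGI}. They also treat many classes with trivial $\theta$-semisimple part, and they show that $\Oc_1^\theta$ is not of type D in $\PSL_4(3)$. There has since been much progress on ordinary conjugacy classes in groups of Lie type, see \cite{ACG3,ACG7,AC}, but I know of no later result that shortens their table.

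Let $\tau(g)=g^{-T}$ be the inverse-transpose automorphism. For $B\in\GL_n(q)$, let $\Oc(B)$ be the $\Gb$-conjugacy class of $x=B\tau$ in $\PGL_n(q)\rtimes\langle\tau\rangle$. The racks $\Oc(B)$ are precisely the $(d\circ\theta)$-twisted classes, see \S\ref{subsec:group}.

\begin{theorem}\label{thm:main}
Let $n\geq3$, let $q$ be a prime power and let $B\in\GL_n(q)$. Then $\Oc(B)$ is of type D if and only if it does not appear in Table \ref{tab}.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$n$&$q$&class\\ \hline\hline
$3$&$2,\ 4$&$B$ symmetric\\ \hline
$3$&$2$&$x$ of order $8$\\ \hline
$3$&$4$&$x$ of order $10$\\ \hline
$4$&$3,\ 5,\ 7,\ 9$, or even&$B$ alternating\\ \hline
$6$&$2,\ 4$&$B$ alternating\\ \hline
\end{tabular}
\medskip
\caption{The classes that are not of type D.}\label{tab}
\end{table}

\begin{corollary}
Every $(d\circ\theta)$-twisted class of $\PSL_n(q)$, $n\geq 3$, that is not in Table \ref{tab} collapses.\qed
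\end{corollary}

If $B$ is alternating, then $\Oc(B)\simeq\Oc_1^\theta$. So in the setting of \cite{CGI} the result reads as follows.

\begin{extract}
Let $q$ be odd and $n\geq3$. Every $(d\circ\theta)$-twisted class of $\PSL_n(q)$, whether $\theta$-semisimple or not, is of type D, except for the classes of symplectic polarities, isomorphic to $\Oc_1^\theta$, when $n=4$ and $q\leq 9$. In particular, the class in \cite[Question 1]{CGI} is of type D.\qed
\end{extract}

Purely diagonal automorphisms, and automorphisms involving the Frobenius map, are not considered here.

We regard $B$ as a bilinear form. This point of view was suggested by Vinberg in a remark in \cite[\S4]{CGI}, but is not pursued there. We use the asymmetry of a form, as in \cite{W,R}, but not the classification of forms. Type D is inherited from orthogonal summands and from subquotients $U^\perp/U$, which allows induction on $n$. The device of pairing an element with a conjugate of its inverse, or of its Frobenius twist, is adapted from \cite[\S3]{AFGV} and \cite{ACG3}. No computer calculation is used.

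Section \ref{sec:prelim} sets up the notation, and Section \ref{sec:general} contains three group-theoretical lemmas. Section \ref{sec:forms} develops the reduction to smaller forms. Section \ref{sec:invol} deals with alternating forms, and with symmetric forms in characteristic $2$. The remaining classes are treated in Section \ref{sec:odd} for $q$ odd and in Section \ref{sec:even} for $q$ even, where the proof of Theorem \ref{thm:main} is completed.

\section{Preliminaries}\label{sec:prelim}

We write $[x,g]=xgx^{-1}g^{-1}$. Matrices act on row vectors from the right, and $\oplus$ denotes the block diagonal sum. The characteristic of $\F_q$ is $p$.

\subsection{Racks of type D}
Two elements $r,s$ of a finite group form a \emph{D-pair} if
\begin{itemize}
\item[(D1)] $r$ and $s$ are not conjugate in $\langle r,s\rangle$, and
\item[(D2)] $(rs)^2\neq(sr)^2$; equivalently, $(rs)^2$ does not commute with $r$.
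\end{itemize}
A conjugacy class is of type D if and only if it contains a D-pair \cite[Remark 2.3]{ACG1}.

Each of the two conditions holds as soon as it holds in some homomorphic image of $\langle r,s\rangle$. In particular, (D1) holds if $r$ and $s$ have distinct commuting images. Two involutions form a D-pair if and only if their product has even order greater than $4$, cf. \cite[Lemma 2.5]{FV}.

\subsection{The group $\Gb=\PSL_n(q)$}\label{subsec:group}
Let $Z$ be the group of scalar matrices. Set $\widehat\Gamma=\GL_n(q)\rtimes\langle\tau\rangle$, $\Gamma=\widehat\Gamma/Z$ and $x_B=B\tau$. In $\widehat\Gamma$ we have
\begin{equation}\label{eq:basic}
gx_Bg^{-1}=x_{gBg^T},\qquad x_B^{-1}=x_{B^T},\qquad x_Bx_C=BC^{-T}.
\end{equation}
We use the same letter for an element and for its image in $\Gamma$. D-pairs, and the order of $x_B$, always refer to $\Gamma$.

The set $\Oc(B)$ is a conjugacy class of $\Gb\langle x_B\rangle$. Since $\Gb$ is normal in $\Gamma$, congruent matrices give isomorphic racks. We may therefore change basis freely.

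The automorphism $\theta$ is conjugation by $J_n\tau$, where $J_n$ is antidiagonal with entries $1,-1,1,\dots$. If $d$ is conjugation by $t$, then $u\mapsto utJ_n\tau$ is a rack isomorphism from $\Oc_y^{d\circ\theta}$ onto $\Oc(B)$, where $B$ is a lift of $ytJ_n$. Every $B$ arises in this way.

\section{General arguments}\label{sec:general}

\begin{lemma}\label{lem:N}
Let $\Oc$ be a conjugacy class of a finite group $H$, with $x,x^{-1}\in\Oc$. Let $N\leq H$ be normalized by $x$, with $x^2\notin N$. Then $\Oc$ is of type D in each of the following cases.
\begin{enumerate}
\item For some $g\in N$, the element $[x,g]^2$ does not commute with $x$.
\item $N$ is an $\ell$-group for an odd prime $\ell$, and the order of the automorphism of $N$ induced by $x$ is not a power of $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $r=x$ and $s=gx^{-1}g^{-1}$. They are distinct and commute modulo $N$, and $rs=[x,g]$.

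(2) The kernel of $\operatorname{Aut}N\to\operatorname{Aut}(N/\Phi(N))$ is an $\ell$-group, so $x$ is not unipotent on the vector space $N/\Phi(N)$. Thus $(x-1)^2\neq0$ on this space, and some $[x,g]$ does not commute with $x$. As $[x,g]$ has odd order, (1) applies.
\end{proof}

The next lemma is a special case of the results of \cite[\S4]{AFGV}. We include a short proof.

\begin{lemma}\label{lem:S8}
Every class of odd permutations in $\mathbb S_8$, other than the class of transpositions, is of type D.
\end{lemma}

\begin{proof}
There are nine such classes. The involutions $(12)(34)(56)$ and $(13)(24)(57)$ have a product of order $6$. Six further classes are covered by Lemma \ref{lem:N} (2):
\begin{itemize}
\item $x=(1243)$ or $(1243)(678)$, with $N=\langle(12345)\rangle$;
\item $x=(12)(456)$ or $(12)(45678)$, with $N=\langle(123)\rangle$;
\item $x=(132645)$, with $N=\langle(1234567)\rangle$;
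\item $x=(1425)(36)(78)$, with $N=\langle(123),(456)\rangle$.
\end{itemize}
For the last two we use Lemma \ref{lem:N} (1). If $x=(123)(456)(78)$, take $N=\mathbb A_{\{4,\dots,8\}}$ and $g=(457)$; then $[x,g]$ is a $5$-cycle. If $x=(15263748)$, take $N=\mathbb A_{\{1,\dots,4\}}\times\mathbb A_{\{5,\dots,8\}}$ and $g=(123)$; then $[x,g]=(567)(132)$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $k$ be a finite field of odd order, and let $A,A'\in\GL_2(k)$ have irreducible characteristic polynomials.
\begin{enumerate}
\item The $\GL_2(k)$-conjugates of $A'$ are all obtained by conjugating with matrices of any one prescribed determinant. At most two of them commute with $A$.
\item For each $t\in k$ there is a conjugate $C$ of $A'$ with $\tr(AC)=t$.
\item If $t=\tr(AC)\neq0$ and $AC\neq CA$, then $(AC)^2\neq(CA)^2$. If in addition $t^2\neq2\det(AC)$, then this inequality holds in $\PGL_2(k)$.
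\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant maps $k[A']^\times$ onto $k^\times$. A conjugate of $A'$ that commutes with $A$ is a root of the characteristic polynomial of $A'$ in the field $k[A]$.

(2) Assume $A=\sm{0&1\\-\delta&a}$, and put $a'=\tr A'$, $\delta'=\det A'$ and $C=\sm{y&z\\w&a'-y}$. The condition $\tr(AC)=t$ means $w=t+\delta z-a(a'-y)$. The condition $\det C=\delta'$ then becomes
\[
y^2+ayz+\delta z^2-a'y+(t-aa')z+\delta'=0.
\]
The quadratic part is the norm form of the quadratic extension of $k$. A translation removes the linear part, and the norm is surjective. So there is a solution.

(3) By the Cayley--Hamilton theorem, $(AC)^2-(CA)^2=t(AC-CA)$. Both squares have trace $t^2-2\det(AC)$. If this trace is non-zero, they are proportional only if they are equal.
\end{proof}

\section{Twisted classes and bilinear forms}\label{sec:forms}

From now on $V=\F_q^n$, $x=x_B$, $\beta(u,v)=uBv^T$ and $Q(v)=\beta(v,v)$.

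\subsection{The asymmetry}\label{subsec:asym}
The matrix $\sigma=x^2=BB^{-T}$ is the \emph{asymmetry} of $B$. For $g\in\GL_n(q)$ and $g'=xgx^{-1}$, we have
\begin{equation}\label{eq:asym}
\beta(u,v)=\beta(v,u\sigma),\qquad \beta(ug',vg)=\beta(u,v).
\end{equation}
Hence $\sigma$ is an isometry. We have $\sigma=1$ if and only if $B$ is symmetric. For $q$ odd, $\sigma=-1$ if and only if $B$ is alternating. Since $B-B^T$ is alternating, $\sigma-1=(B-B^T)B^{-T}$ \emph{has even rank}.

The words \emph{stable} and \emph{irreducible} refer to the action of $\sigma$. If $W$ is a stable subspace, then its left and right orthogonals coincide, and $W^\perp$ is stable. An irreducible $W$ is therefore either totally isotropic or non-degenerate.

Suppose that $W$ is irreducible and non-degenerate, with $\dim W>1$. Taking adjoints is then the automorphism $\sigma\mapsto\sigma^{-1}$, of order $2$, of the field $\F_q[\sigma|_W]$. So the subfield
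\[
K_W=\F_q[(\sigma+\sigma^{-1})|_W]
\]
consists of self-adjoint maps, and $W$ has dimension $2$ over $K_W$.

We have $V=V_+\perp V_-\perp V_0$. Here $V_\pm$ is the generalized eigenspace of $\sigma$ for $\pm1$, with the convention $V_-=0$ for $q$ even, and $V_0$ accounts for the other eigenvalues. The spaces $V_-$ and $V_0$ have even dimension, because $\sigma-1$ is invertible on them. The eigenvalues on $V_0$ come in pairs $\lambda\neq\lambda^{-1}$.

\begin{lemma}\label{lem:lines}
Eigenvectors of $\sigma$ with eigenvalue different from $1$ are isotropic. If $\dim V_+\leq2$, then $\sigma=1$ on $V_+$. If $\dim V_+\geq3$, or if $q$ is even and $\dim V_+\geq2$, then $V_+$ contains a stable isotropic line.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:asym}, and the second from the parity of the rank of $\sigma-1$. If $\sigma\neq1$ on $V_+$, there is a non-zero fixed vector $v=w\sigma-w$, and $Q(v)=\beta(w\sigma,v\sigma)-\beta(w,v)=0$. If $\sigma=1$ on $V_+$, we use that a quadratic form in at least three variables has a non-trivial zero, and that for $q$ even $Q|_{V_+}$ is the square of a linear form.
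\end{proof}

\begin{lemma}\label{lem:real}
We have $x^{-1}\in\Oc(B)$ in each of the following cases:
\textup{(1)} $q$ is even or $n$ is odd; \textup{(2)} $n=4$ and $V_+=0$; \textup{(3)} $V=V_0$.
\end{lemma}

\begin{proof}
Over any field, a square matrix is congruent to its transpose \cite{DI}. Let $gBg^T=B^T$, so that $\det g=\pm1$. In case (1), one of $\pm g$ has determinant $1$.

In the other cases we may assume that $q$ is odd. The alternating matrix $S=B-B^T$ is then invertible. In case (2), taking Pfaffians in $gSg^T=-S$ gives $\det g=1$.

In case (3), let $\sigma_s$ be the semisimple part of $\sigma$. The algebra $\F_q[\sigma_s]$ is a product of fields. The adjoint involution $a\mapsto\bar a$ sends $\sigma_s$ to $\sigma_s^{-1}$, so it fixes no factor pointwise. By the surjectivity of norms, there is $a\in\F_q[\sigma_s]$ with $a\bar a=-1$. Thus $B$ is congruent to $-B$, and there is $h$ with $hBh^T=-B^T$. Now $hSh^T=S$, so $\det h=1$. Finally, $x_{-B^T}=x^{-1}$ in $\Gamma$.
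\end{proof}

\subsection{Sections}\label{subsec:sections}
Let $U$ be a stable totally isotropic subspace, possibly $0$. In a basis adapted to $U\subseteq U^\perp\subseteq V$ we have
\[
B=\begin{pmatrix}0&0&B_{13}\\0&B_{22}&*\\B_{31}&*&*\end{pmatrix},
\qquad\text{and we set}\qquad
B_L=\begin{pmatrix}0&0&B_{13}\\0&B_{22}&0\\B_{31}&0&0\end{pmatrix}.
\]
Let $L$ and $N$ be the groups of block diagonal and of block lower unitriangular matrices in $\GL_n(q)$, and put $x_L=x_{B_L}$. Then $x_L$ normalizes $L$ and $N$, and $x\in Nx_L$. The matrix $\sigma_L=x_L^2$ is the map induced by $\sigma$ on $U\oplus U^\perp/U\oplus V/U^\perp$. Reducing modulo $N$ and taking the middle block gives a homomorphism
\[
NL\langle x\rangle\to\GL(U^\perp/U)\rtimes\langle\tau\rangle,\qquad x\mapsto x_{B_{22}}.
\]

Suppose that $\dim U=1$ and $\sigma|_U=1$. Then $B_{13}=B_{31}$. Let $E_{n1}$ be the matrix unit, and let $Y=\{1+cE_{n1}:c\in\F_q\}$. This is a central subgroup of $N$, normalized by $L$. It is inverted by $x_L$, and hence by $x$.

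A \emph{section} of $B$ is a form obtained by repeatedly passing to some $U^\perp/U$ as above, or to a stable non-degenerate subspace.

\begin{lemma}\label{lem:section}
If $B'$ is a section of $B$ and $\Oc(B')$ is of type D, then so is $\Oc(B)$.
\end{lemma}

\begin{proof}
Let $B'=B_{22}$, and let $g_ix_{B'}g_i^{-1}$, $i=1,2$, be a D-pair, with $\det g_i=1$. The conjugates of $x$ by $1\oplus g_i\oplus1$ map onto this pair under the homomorphism above, which sends scalars to scalars. So they form a D-pair. If $B=B'\oplus B''$, use $g_i\oplus1$ in the same way.
\end{proof}

\begin{lemma}\label{lem:nonalt}
Assume that $n\geq4$, that $-\sigma$ is unipotent and that $B$ is not alternating. Then there is a stable isotropic line $U$ such that the form on $U^\perp/U$ is not alternating.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lines} there is a stable isotropic line. If it does not have the required property, then $Q\neq0$ vanishes on a hyperplane, so $Q=ff'$ for non-zero linear forms $f,f'$. Let $v\in W=\ker f\cap\ker f'$. Then $Q(v)=0$, and for all $u\in V$
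\[
0=Q(u+v)-Q(u)=\beta(u,v+v\sigma).
\]
Hence every line in $W$ is stable and isotropic. As $\dim W\geq2$, there are at least three such lines, and their orthogonals are distinct hyperplanes. But $Q$ vanishes on no hyperplane other than $\ker f$ and $\ker f'$.
\end{proof}

\subsection{Forms of dimension two}\label{subsec:planes}
Let $k$ be a finite field and $J=\sm{0&1\\-1&0}$. We write forms on $k^2$ as $AJ$, with $A\in\GL_2(k)$. Such a form is alternating if and only if $A$ is scalar. From $gJg^T=\det(g)J$ we obtain
\begin{gather}
g(AJ)g^T=\det(g)\,gAg^{-1}J,\qquad x_{AJ}x_{CJ}=-\frac{AC}{\det C},\label{eq:plane}\\
x_{AJ}x_{CJ}x_{AJ}^{-1}=x_{C'J},\quad\text{where }C'=\frac{\det A}{\det C}ACA^{-1}.\label{eq:plane2}
\end{gather}
In particular $\sigma=-A^2/\det A$. If $\sigma$ is irreducible, then so is $A$, and $\tr A\neq0$. There is a homomorphism
\[
\rho:\GL_2(k)\rtimes\langle\tau\rangle\to\PGL_2(k),\qquad g\mapsto g,\quad x_{AJ}\mapsto A.
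\]

\section{Twisted classes of involutions}\label{sec:invol}

\begin{proposition}\label{pro:alt}
Let $n=2h\geq4$ and let $B$ be alternating. Then $\Oc(B)$ is of type D if and only if $\PSL_h(q)$ has an element of even order greater than $4$. This fails exactly when $h=2$ and $q$ is even or $q\leq9$, and when $h=3$ and $q\in\{2,4\}$.
\end{proposition}

\begin{proof}
The class consists of involutions. Assume $B=\sm{0&1\\-1&0}$, with blocks of size $h$. For $M\in\SL_h(q)$ and $g=M\oplus1$, we have $(gxg^{-1})x=-(M\oplus M^T)$. So every element order of $\PSL_h(q)$ is the order of a product of two elements of $\Oc(B)$.

Conversely, any two elements of $\Oc(B)$ can be written $x_C,x_{C'}$, with $C,C'$ alternating and $\Pf C=\Pf C'$. Their product in $\Gamma$ is $g=CC'^{-1}$. The polynomial $f(t)=\Pf(tC'-C)/\Pf C'$ is monic of degree $h$, and $f(0)=(-1)^h$. Its companion matrix $M$ thus lies in $\SL_h(q)$.

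For an alternating matrix $X$, the expansion of the Pfaffian provides a matrix $X^\#$, polynomial in the entries of $X$, with $XX^\#=\Pf(X)\cdot1$. Taking $X=(t-g)C'$, we see that $f(t)\cdot1$ is divisible by $t-g$. Hence $f(g)=0$. If $M^j=\lambda$ is scalar, then $f$ divides $t^j-\lambda$, and so $g^j=\lambda$. The projective order of $g$ therefore divides that of $M$. This proves the first claim.

The element orders of $\PSL_2(q)$ are $p$ and the divisors of $(q\pm1)/\gcd(2,q-1)$, which settles $h=2$. Let $h\geq3$ and let $u=\sm{1&1\\0&1}$. For $q$ odd, $(-u)\oplus1$ has projective order $2p$. For $q$ even and $h\geq4$, the matrix $u\oplus\sm{1&1\\1&0}\oplus1$ has projective order $6$. For $h=3$ and $q\geq8$ even, choose $c\in\F_q^\times$ with $c^3\neq1$; then $cu\oplus(c^{-2})$ has projective order $2|c^3|\geq6$. Finally, the element orders of $\PSL_3(2)$ and $\PSL_3(4)$ belong to $\{1,2,3,4,5,7\}$ \cite{Atlas}.
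\end{proof}

\begin{proposition}\label{pro:sym}
Let $q$ be even, $n\geq3$, and let $B$ be symmetric and not alternating. Then $\Oc(B)$ is of type D if and only if $(n,q)\neq(3,2),(3,4)$.
\end{proposition}

\begin{proof}
Every non-degenerate symmetric non-alternating form over $\F_q$ has an orthonormal basis. So we may take $B=1$, and $\Oc(B)$ contains $x_C$ for each symmetric non-alternating $C$ of determinant $1$. We have $x_Cx=C$.

Let $S=\sm{0&1\\1&0}$. For $n\geq4$ take $C=S\oplus\sm{1&1\\1&0}\oplus1$, of projective order $6$. For $n=3$ and $q\geq8$ take $C=cS\oplus(c^{-2})$ with $c^3\neq1$, of projective order $2|c^3|\geq 6$. In the two remaining cases, a product of two elements of the class lies in $\Gb$, which has no element of even order greater than $4$.
\end{proof}

\section{Twisted classes in odd characteristic}\label{sec:odd}

In this section $q$ is odd and $n\geq3$. We use the notation of \S\ref{subsec:sections}.

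\subsection{Isotropic forms}

\begin{lemma}\label{lem:iso}
Assume that $x^{-1}\in\Oc(B)$, and that $\sigma_L$ is not scalar for some stable totally isotropic $U\neq0$. Then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
The $p$-group $N$ embeds in $\Gb$, and $x^2\notin NZ$. By Lemma \ref{lem:N} (2), it suffices to show that no odd power of $x$ centralizes $N$.

Fix a line in $U$. All transvections whose centre is this line and whose axis contains $U$ belong to $N$. They do not share an axis, since $n-\dim U\geq2$. An odd power of $x$ acts as $g\mapsto Cg^{-T}C^{-1}$ for some $C$, so it takes them to transvections that do share an axis.
\end{proof}

\begin{lemma}\label{lem:minus}
If $-\sigma$ is unipotent and $B$ is not alternating, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
Here $n$ is even. By Lemmas \ref{lem:section} and \ref{lem:nonalt} we may assume $n=4$, and there is a line $U$ such that $U^\perp/U$ is not alternating. Then $\sigma$ is not scalar on $U^\perp/U$. Lemmas \ref{lem:real} (2) and \ref{lem:iso} apply.
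\end{proof}

\begin{lemma}\label{lem:plus}
If $\sigma$ is unipotent, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:lines} and \ref{lem:section} we may assume $n\in\{3,4\}$. Choose a stable isotropic line $U$. The form $B_{22}$ has dimension $1$ or $2$, so it is symmetric, and it has an isometry $g$ of determinant $-1$. Set
\[
D=(-1)\oplus g\oplus1\in\SL_n(q),\qquad r=x,\qquad s=DxD^{-1}.
\]
Modulo $N$ we have $r\equiv x_L$ and $s\equiv tx_L$, where $t=(-1)\oplus1\oplus(-1)$ is not scalar and commutes with $x_L$. Therefore (D1) holds for $r$ and $s_y=ysy^{-1}$, for every $y\in Y$.

Both $r$ and $s$ invert $Y$. Hence $s_y=y^2s$, and
\[
(rs_y)^2=y^{-4}(rs)^2,\qquad (s_yr)^2=y^4(sr)^2.
\]
The group $Y$ has odd order $q$ and embeds in $\Gamma$. So these two elements agree for at most one $y$, and any other $y$ gives a D-pair.
\end{proof}

\subsection{Anisotropic forms}

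\begin{lemma}\label{lem:irred}
If $V$ is irreducible and $n\geq4$, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
Let $K=K_V$. This is a proper extension of $\F_q$, so $|K|\geq9$, and we identify $V$ with $K^2$. As $K$ consists of self-adjoint maps, $\beta=\Tr_{K/\F_q}\circ\gamma$ for a $K$-bilinear form $\gamma$. Write the matrix of $\gamma$ as $AJ$. The asymmetry of $\gamma$ is again $\sigma$, so $A$ is irreducible over $K$.

Composing forms with the trace embeds $\GL_2(K)\rtimes\langle\tau\rangle$ in $\widehat\Gamma$. Indeed, the products $gx_\gamma$, $x_\gamma g$ and $x_\gamma x_{\gamma'}$ are described without reference to a basis: the first two correspond to the forms $\gamma(ug,v)$ and $\gamma(u,vg^{-1})$, and the third is the map $h$ with $\gamma(u,v)=\gamma'(v,uh)$. The homomorphism $\rho$ descends to the image of this subgroup in $\Gamma$.

Raising both coordinates of $K^2$ to the $q$-th power is an $\F_q$-linear map of determinant $(\pm1)^2=1$. Conjugation by its inverse takes $x_{AJ}$ to $x_{A'J}$, where $A'$ is obtained by raising the entries of $A$ to the $q$-th power. Thus $x_{CJ}\in\Oc(B)$ for every conjugate $C$ of $A'$, by Lemma \ref{lem:trace} (1) and \eqref{eq:plane}.

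The element $\tr(A)^2/\det A=2-(\sigma+\sigma^{-1})$ generates $K$ over $\F_q$, so it differs from its $q$-th power. Hence $A$ and $C$ are not conjugate in $\PGL_2(K)$. The conditions in Lemma \ref{lem:trace} (3) exclude at most five values of $\tr(AC)$. So we can choose $C$ with $(AC)^2\neq(CA)^2$ in $\PGL_2(K)$. Applying $\rho$, we see that $x_{AJ},x_{CJ}$ is a D-pair.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $V=W\perp W'$, where $W$ is an irreducible plane and $W'$ is a stable line or an irreducible plane. Then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
Let $AJ$ be the form on $W$, and put $a=\tr A\neq0$ and $\delta=\det A$. The conjugates $C$ of $A$ that commute with $A$ are $A$ and $\delta A^{-1}$. They give $\tr(AC)=a^2-2\delta$ and $2\delta$. By Lemma \ref{lem:trace} we may choose a conjugate $C$ with $\tr(AC)=-2\delta$, and then $(AC)^2\neq(CA)^2$. Let $r=x$.

Suppose that $B=AJ\oplus(b)$. Write $C=gAg^{-1}$ with $\det g=-1$. Conjugation by $g\oplus(-1)$ shows that $s=x_{-CJ\oplus(b)}$ lies in $\Oc(B)$. By \eqref{eq:plane2}, the set of elements $x_{MJ\oplus(b)}$ with $\det M=\delta$ and $\tr M=a$ is stable under conjugation by $r$ and $s$. Its image in $\Gamma$ contains $r$ but not $s$, which gives (D1). Since $rs=\delta^{-1}AC\oplus1$ and $sr=\delta^{-1}CA\oplus1$, we also have (D2).

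Suppose that $B=AJ\oplus A_1J$. The matrix $C_1=\det(A_1)A_1^{-1}$ is conjugate to $A_1$, so $s=x_{CJ\oplus C_1J}$ lies in $\Oc(B)$. Applying $\rho$ to the second block sends $r,s$ to $A_1,A_1^{-1}$. These commute, and they are distinct in $\PGL_2(q)$. This gives (D1). Finally, $rs=-(\delta^{-1}AC\oplus1)$ and $sr=-(\delta^{-1}CA\oplus1)$ give (D2).
\end{proof}

\subsection{The general case}

\begin{proposition}\label{pro:odd}
If $q$ is odd, $n\geq3$ and $B$ is not alternating, then $\Oc(B)$ is of type D.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:minus} and \ref{lem:plus}, we may assume that $V\neq V_+$ and $V\neq V_-$. Using Lemma \ref{lem:lines}, we replace $B$ by a section as follows.
\begin{itemize}
\item If $V_+\neq0$, we lower $\dim V_+$ to $1$ or $2$ by means of isotropic lines, and then to $1$ by taking an orthogonal summand. Now $n\geq3$ is odd.
\item If $V_+=0$ and $\dim V_0\geq4$, we pass to $V_0$.
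\item If $V_+=0$ and $\dim V_0=2$, we lower $\dim V_-$ to $2$ by means of isotropic lines. Now $n=4$.
\end{itemize}
In each case $\sigma$ has at least two distinct eigenvalues, $\dim V_+\leq1$, and $x^{-1}\in\Oc(B)$ by Lemma \ref{lem:real}.

If there is a non-zero stable totally isotropic subspace, then Lemma \ref{lem:iso} applies. Otherwise $V$ is an orthogonal sum of irreducible subspaces. At most one of them is a line, and the others have even dimension. So $B$ has a section to which Lemma \ref{lem:irred} or Lemma \ref{lem:planes} applies.
\end{proof}

\section{Twisted classes in even characteristic}\label{sec:even}

In this section $q$ is even and $n\geq3$. By Lemma \ref{lem:real}, we always have $x^{-1}\in\Oc(B)$.

\begin{lemma}\label{lem:42}
If $(n,q)=(4,2)$ and $B$ is not alternating, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
Here $\Gb\simeq\mathbb A_8$ and $\Gamma\simeq\mathbb S_8$. The class of alternating forms is not of type D, by Proposition \ref{pro:alt}. By Lemma \ref{lem:S8} it is the class of transpositions, and all other classes outside $\Gb$ are of type D.
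\end{proof}

\subsection{Non-unipotent asymmetry}

\begin{lemma}\label{lem:torus}
Let $U$ be stable and totally isotropic, possibly $0$, with $\sigma_L\neq1$. If $x_L$ inverts a non-scalar element $a\in L\cap\SL_n(q)$ of odd order, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
The elements of $\langle a\rangle Z$ have odd order and are inverted by $x_L$, whereas $\sigma_L\neq1$ commutes with $x_L$. Hence $x^2\notin N\langle a\rangle Z$. Modulo $N$ we have $[x,a]^2\equiv a^{-4}$. This does not commute with $x_L$ modulo $Z$, as $a^8$ is not scalar. Apply Lemma \ref{lem:N} (1) to the subgroup $N\langle a\rangle$.
\end{proof}

\begin{proposition}\label{pro:nonuni}
If $\sigma$ is not unipotent, then $\Oc(B)$ is of type D, unless $(n,q)=(3,4)$ and $\sigma$ has order $5$.
\end{proposition}

\begin{proof}
We argue by induction on $n$. Let $W\subseteq V_0$ be irreducible. An extension of $\F_q$ of degree $m\geq2$ has $(q^m-1)/(q-1)>q-1$ elements of norm $1$. So it has one outside $\F_q$, necessarily of odd order.

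If $W$ is totally isotropic and $\dim W\geq2$, take $U=W$ and choose such an element $b$ in $\F_q[\sigma|_W]$. Set $b_1=b\oplus1\oplus1\in L$ and $b_2=x_Lb_1x_L^{-1}$. Then $b_2$ is trivial on the first two blocks. Since $b_1$ commutes with $\sigma_L$, conjugation by $x_L$ interchanges $b_1$ and $b_2$. Lemma \ref{lem:torus} applies with $a=b_1b_2^{-1}$.

If $W$ is non-degenerate and $\dim W\geq4$, take $U=0$ and choose such an element $b$ in $K_W$. The map $a=b\oplus1$ on $W\perp W^\perp$ has determinant $1$. It is self-adjoint, so $x$ inverts it, by \eqref{eq:asym}. Lemma \ref{lem:torus} applies again.

We may now assume that $W$ is an isotropic line or a non-degenerate plane. Take $U=W$ in the first case and $U=0$ in the second. Then $B_L$ is an orthogonal sum of a plane, on which $\sigma_L\neq1$, and a space of dimension $n-2$. If $q-1\nmid n$, choose $c\in\F_q^\times$ with $c^n\neq1$. Lemma \ref{lem:torus} applies to the element $a$ that acts as $c^{n-2}$ on the plane and as $c^{-2}$ on its complement. There remain three cases, in which $q-1$ divides $n$.

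\emph{Case $n\geq5$.} There is a section of dimension $n-2$ with non-unipotent asymmetry. If $\dim V_+\geq2$, we obtain it from a stable isotropic line in $V_+$. Otherwise $\dim V_0\geq4$, and we take $W^\perp/W$ or $W^\perp$. If $q=4$, then $n\geq6$. So the induction hypothesis applies to this section.

\emph{Case $n=4$, $q=2$.} This is Lemma \ref{lem:42}.

\emph{Case $n=3$, $q\in\{2,4\}$.} We may write $B=AJ\oplus(1)$ with $\det A=1$, so that $\sigma=A^2\oplus1$. The order of $A$ is $3$, or else $q=4$ and it is $5$. The elements of order $3$ in $\SL_2(q)$ are conjugate. So there is just one congruence class of forms whose asymmetry has order $3$.

It is represented by the matrix over $\F_2$ of the form $\Tr_{\F_8/\F_2}(uv^2)$ on $\F_8$, which has asymmetry $u\mapsto u^2$. By \eqref{eq:asym}, $x$ acts on $\F_8^\times\leq\GL_3(2)\leq\Gb$ as $b\mapsto b^{-2}$, an automorphism of order $6$. Lemma \ref{lem:N} (2) applies with $\ell=7$.
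\end{proof}

\subsection{Unipotent asymmetry}

\begin{lemma}\label{lem:u3}
If $n=3$, $q\geq4$ and $\sigma\neq1$ is unipotent, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
The rank of $\sigma-1$ is $2$, so $\sigma$ is regular unipotent and its centralizer in $\PGL_3(q)$ is a $2$-group. Choose a stable isotropic line $U$ and an adapted basis $e_1,e_2,e_3$. After adding a multiple of $e_1$ to $e_2$ and rescaling, we may assume that
\[
B=B(c):=\sm{0&0&1\\0&1&1\\1&0&c},\qquad Q(u,v,w)=v^2+vw+cw^2.
\]
Replacing $e_2,e_3$ by $e_2+te_1,\,e_3+te_2$ is a change of basis of determinant $1$. It turns $B(c)$ into $B(c+t+t^2)$.

\emph{Case $q\geq8$.} Choose $t\in\F_q^\times$ with $t^3\neq1$, and set $D=\diag(1,t,t^{-1})$, $r=x$ and $s=DxD^{-1}$. Both $r$ and $s$ centralize $Y$, since they invert it and $p=2$. The element $r^4=\sigma^2$ is a non-trivial element of $Y$, and $s^4=Dr^4D^{-1}\neq r^4$. As $r^4$ is central in $\langle r,s\rangle$, (D1) follows. Modulo $N$, the element $sr$ is $\diag(t^{-1},t^2,t^{-1})$ and $rs$ is its inverse. This matrix is non-scalar and has odd order, so (D2) holds.

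\emph{Case $q=4$, $c\in\F_2$.} We may take $c=0$. Let $C$ be the matrix $B(1)$ written in the reversed basis. Then $r=x$ and $s=x_C$ lie in $\Oc(B)$. They are not conjugate in $\GL_3(2)\rtimes\langle\tau\rangle$, because the two quadratic forms have different numbers of zeros over $\F_2$. Moreover,
\[
sr=CB^{-T}=\sm{1&0&1\\1&1&0\\1&0&0}\sm{0&1&1\\0&1&0\\1&0&0}=\sm{1&1&1\\0&0&1\\0&1&1}
\]
has order $3$. So $(sr)^2$ does not commute with $r^2=\sigma$, and $r,s$ is a D-pair.

\emph{Case $q=4$, $c\notin\F_2$.} Let $\F_4^\times=\langle\omega\rangle$. The forms $B(\omega)$ and $B(\omega^2)$ are congruent, and they differ from $B(0)$ and $B(1)$ in having only one isotropic line. Consider
\[
B'=\sm{1&1&\omega\\1&\omega&1\\1&\omega^2&\omega^2}=F\cdot\diag(1,1,\omega),\qquad F=(\omega^{ij})_{0\leq i,j\leq2}.
\]
Its quadratic form is $y^2+yz+\omega z^2$, where $y=u+\omega^2v$ and $z=\omega^2w$. So it has only one isotropic line. This line is the radical of $B'+B'^T$, that is, the fixed space of the asymmetry. The asymmetry is therefore non-trivial and unipotent, since otherwise its fixed space would be the non-degenerate line $V_+$. Thus we may assume $B=B'$.

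Let $E\leq\SL_3(4)$ be the group of order $27$ generated by a cyclic permutation matrix and $\diag(1,\omega,\omega^2)$. It contains all diagonal matrices of determinant $1$, and it is normalized by $\tau$, by $F$ and by $\diag(1,1,\omega)$. Hence $x$, which has order $8$, normalizes the image of $E$ in $\Gb$. It acts non-trivially on this image, because the centralizer of $\sigma$ is a $2$-group. Lemma \ref{lem:N} (2) applies with $\ell=3$.
\end{proof}

\begin{lemma}\label{lem:u4}
If $n=4$, $\sigma$ is unipotent and $B$ is not alternating, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:42} we may assume $q\geq4$. Take $U$ as in Lemma \ref{lem:nonalt} and write $B_{22}=AJ$. Then $A$ is not scalar, while $A^2$ is scalar by Lemma \ref{lem:lines}. So $\rho$ sends $x_{AJ}$ to an involution of $\PGL_2(q)\simeq\SL_2(q)$. As $q\geq4$, there is $g\in\SL_2(q)$ such that $C=gAg^{-1}$ commutes with $A$ and is not proportional to it.

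Fix $c\in\F_q\setminus\{0,1\}$, and put $a=\diag(c,c^{-1},c^{-1},c)$ and $D=1\oplus g\oplus1$. Let $r=x$ and $s=(aD)x(aD)^{-1}$. Applying $\rho$ to the middle block sends $r,s$ to $A,C$, which gives (D1).

Let $x'=Dx_LD^{-1}$. Both $x_L$ and $x'$ invert $a$. By \eqref{eq:plane},
\[
y:=x_Lx'=x'x_L=1\oplus\frac{AC}{\det A}\oplus1,
\]
and this matrix commutes with $a$. Modulo $N$ we have $s\equiv a^2x'$, so $rs\equiv a^{-2}y$ and $sr\equiv a^2y$. Since $a^8$ is not scalar, (D2) holds.
\end{proof}

\begin{lemma}\label{lem:u5}
If $n=5$ and $\sigma$ is unipotent, then $\Oc(B)$ is of type D.
\end{lemma}

\begin{proof}
By Proposition \ref{pro:sym} we may assume $\sigma\neq1$. Then $W=\ker(\sigma-1)$ has dimension $1$ or $3$. If $W$ contains a vector $v$ with $Q(v)\neq0$, then $v^\perp$ is a non-symmetric section of dimension $4$, and Lemma \ref{lem:u4} applies. So assume that $\beta$ is alternating on $W$.

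We claim that there is a stable isotropic line $U$ with $\sigma\neq1$ on $U^\perp/U$. If $\dim W=1$, then $\sigma$ is regular and $U=W$ will do. If $\dim W=3$, then $W$ is too large to be totally isotropic, so it contains a non-degenerate plane $P$. For a line $U\subset P$ we have $U^\perp/U\simeq P^\perp$, and $\sigma\neq1$ on $P^\perp$. This proves the claim.

By Lemma \ref{lem:lines}, $U$ extends to a stable flag $U\subset U'\subset U'^\perp\subset U^\perp$ with dimensions $1,2,3,4$. Choose an adapted basis. Then $\beta(e_i,e_j)=0$ for $i+j\leq5$, and $\beta(e_i,e_{6-i})=\beta(e_{6-i},e_i)$ by \eqref{eq:asym}. We rescale so that these last values are all $1$.

Let $S$ be the group of lower unitriangular matrices. It is normalized by $x$ and contains $\sigma$, so $S\langle x\rangle$ is a $2$-group. The map $g\mapsto(g_{21},g_{32},g_{43},g_{54})$ is a homomorphism $S\to\F_q^4$, and conjugation by $x$ reverses this vector. Hence $\sigma$ maps to some $(b_1,b_2,b_2,b_1)$. On $U^\perp/U$ the rank of $\sigma-1$ is even and non-zero, which forces $b_2\neq0$.

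Choose $t\in\F_q$ with $b_2t+b_1\neq0$, and let $g\in S$ map to $(t,1,0,0)$. Set $r=x$ and $s=gx^{-1}g^{-1}$. Then $rs=[x,g]$ maps to $(t,1,1,t)$. So $y=(rs)^2$ has zero subdiagonal, $y_{31}=t$ and $y_{42}=1$. It follows that
\[
(\sigma y-y\sigma)_{41}=\sigma_{43}y_{31}-y_{42}\sigma_{21}=b_2t+b_1\neq0.
\]
Thus $(rs)^2$ does not commute with $r^2$, and (D2) holds. In particular, $\langle r,s\rangle$ is a non-cyclic $2$-group. So $r$ and $s$ have distinct images in its Frattini quotient, and (D1) holds.
\end{proof}

\subsection{Classes not of type D}

\begin{proposition}\label{pro:not}
Let $n=3$. If $q=2$ and $x$ has order $8$, or if $q=4$ and $x$ has order $10$, then $\Oc(B)$ is not of type D.
\end{proposition}

\begin{proof}
Let $r,s\in\Oc(B)$ be non-conjugate in $H=\langle r,s\rangle$. We show that they commute.

If $q=2$, then $H$ is a proper subgroup of $\Gamma\simeq\PGL_2(7)$. The maximal subgroups of this group are $\PSL_2(7)$, $\mathbb Z_7\rtimes\mathbb Z_6$ and dihedral groups of orders $12$ and $16$ \cite{Atlas}. Only the last ones have elements of order $8$, and in each of them these elements commute.

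Let $q=4$ and assume $r=x$. We have $|\Gb|=2^6\cdot3^2\cdot5\cdot7$. The eigenvalues of $\sigma$ are $1,\lambda,\lambda^{-1}$, with $\lambda\in\F_{16}$ of order $5$. So the only powers of $\sigma$ conjugate to $\sigma$ in $\Gb\langle r\rangle$ are $\sigma^{\pm1}$. The centralizer of $\sigma$ in $\SL_3(4)$ has order $15$. Its centralizer in $\Gb$ is therefore $\langle\sigma\rangle$, and its centralizer in $\Gb\langle r\rangle$ is $\langle r\rangle$.

By Sylow's theorem, some $H$-conjugate $s'$ of $s$ has its square in $\langle\sigma\rangle$. Then $s'^2=\sigma^{\pm1}$ and $s'\in\langle r\rangle$, so $s'=r^{\pm1}$. By assumption $s'=r^{-1}$, and $r$ is not $H$-conjugate to $r^{-1}$. An element of $H$ inverting $\sigma$ would normalize $\langle r\rangle$ and invert $r$. Hence $\langle\sigma\rangle$ is central in its normalizer in $H$. By Burnside's transfer theorem, $H$ has a normal $5$-complement. Let $M$ be its intersection with $\Gb$, so that $H=M\langle r\rangle$.

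For each prime $\ell$, the number of Sylow $\ell$-subgroups of $M$ is prime to $5$, so $\sigma$ normalizes one of them. As $\sigma$ centralizes no non-trivial element of $M$, the order of that subgroup is $\equiv1\pmod5$. This excludes the orders $3$, $9$ and $7$, so $M$ is a $2$-group.

Lift $M$ to the unique $2$-subgroup of $\SL_3(4)$ above it, which $x$ normalizes. Its fixed space is non-zero and stable, so it contains one of the irreducible subspaces $V_+,V_0$. By \eqref{eq:asym}, $M$ then preserves the other one too, and has a non-zero fixed vector in it. Hence the fixed space is $V$. So $M=1$ and $H=\langle r\rangle$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Alternating forms are settled by Proposition \ref{pro:alt}, which gives the last two rows of Table \ref{tab}. Assume that $B$ is not alternating. If $q$ is odd, then $\Oc(B)$ is of type D by Proposition \ref{pro:odd}. Let $q$ be even.

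If $\sigma$ is not unipotent, Propositions \ref{pro:nonuni} and \ref{pro:not} show that the only exceptions are those in the third row.

If $\sigma$ is unipotent and $n\geq4$, repeated use of Lemma \ref{lem:nonalt} gives a non-alternating section of dimension $4$ or $5$. Then $\Oc(B)$ is of type D by Lemmas \ref{lem:section}, \ref{lem:u4} and \ref{lem:u5}.

Finally, let $\sigma$ be unipotent and $n=3$. If $\sigma=1$, Proposition \ref{pro:sym} gives the first row. If $\sigma\neq1$, then $x$ has order $8$, and Lemma \ref{lem:u3} together with Proposition \ref{pro:not} gives the second row.
\end{proof}

\begin{thebibliography}{AFGV}

\bibitem[AC]{AC} N. Andruskiewitsch, G. Carnovale, \emph{Hopf algebras over Chevalley groups}, arXiv:2603.12428.

\bibitem[ACG1]{ACG1} N. Andruskiewitsch, G. Carnovale, G. A. Garc\'ia, \emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type I. Non-semisimple classes in $\PSL_n(q)$}, arXiv:1312.6238.

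\bibitem[ACG3]{ACG3} N. Andruskiewitsch, G. Carnovale, G. A. Garc\'ia, \emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type III. Semisimple classes in $\PSL_n(q)$}, arXiv:1506.06794.

\bibitem[ACG7]{ACG7} N. Andruskiewitsch, G. Carnovale, G. A. Garc\'ia, \emph{Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type VII. Semisimple classes in $\PSL_n(q)$ and $\operatorname{PSp}_{2n}(q)$}, arXiv:2301.03361.

\bibitem[AFGV]{AFGV} N. Andruskiewitsch, F. Fantino, M. Gra\~na, L. Vendramin, \emph{Finite-dimensional pointed Hopf algebras with alternating groups are trivial}, Ann. Mat. Pura Appl. 190 (2011), 225--245.

\bibitem[AG]{AG} N. Andruskiewitsch, M. Gra\~na, \emph{From racks to pointed Hopf algebras}, Adv. Math. 178 (2003), 177--243.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

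\bibitem[CGI]{CGI} G. Carnovale, A. Garc\'ia Iglesias, \emph{$\theta$-semisimple classes of type D in $\PSL_n(q)$}, J. Lie Theory 26 (2016), 193--218; arXiv:1501.07638.

\bibitem[DI]{DI} D. \v Z. Djokovi\'c, K. D. Ikramov, \emph{A square matrix is congruent to its transpose}, J. Algebra 257 (2002), 97--105.

\bibitem[FV]{FV} F. Fantino, L. Vendramin, \emph{On twisted conjugacy classes of type D in sporadic simple groups}, arXiv:1107.0310.

\bibitem[R]{R} C. Riehm, \emph{The equivalence of bilinear forms}, J. Algebra 31 (1974), 45--66.

\bibitem[W]{W} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. 3 (1963), 1--62.

\end{thebibliography}

\end{document}
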